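\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{typearea}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbf{P}}
\DeclareMathOperator{\E}{{\bf E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\deq}{\overset{\mathcal{D}}{=}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Unimodality of positive bivariate stable laws\\ with index at most one half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Stable laws on the line are unimodal, and so are symmetric stable laws in
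  any dimension. Whether asymmetric stable vectors are unimodal is an old open
  question. We answer it for positive bivariate stable laws with index
  $\alpha\le1/2$ and an arbitrary spectral measure: on the set where it is
  positive, the density has exactly one critical point, which is a
  non-degenerate maximum. We first show that, under mild regularity
  assumptions, the density of the mean of a planar Dirichlet process with total
  mass~$3$ has no critical points other than local maxima. We then prove that
  the stable laws in question are Dirichlet means for every value of the total
  mass.
\end{abstract}

\section{Introduction}

Stable laws are the possible limits of normalised sums of independent
identically distributed random vectors. Their densities can seldom be written
down, so even basic questions about their shape must be answered from their
transforms. A random vector $X$ in $\R_+^2$ is \emph{positive $\alpha$-stable},
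$0<\alpha<1$, if
\begin{equation}\label{eq:stable}
  \E e^{-\xi\cdot X}=e^{-\Psi(\xi)},\qquad
  \Psi(\xi)=\int(\xi\cdot u)^\alpha\,\sigma(du),\qquad \xi\in\R_+^2,
\end{equation}
where the \emph{spectral measure} $\sigma$ is a non-zero finite measure on the
unit vectors of $\R_+^2$. Up to an affine map, these are the bivariate stable
laws supported by a cone with opening less than $\pi$. We call $X$
\emph{non-degenerate} if $\sigma$ is not concentrated at one point.

On the line, all stable laws are unimodal by Yamazato's theorem on
selfdecomposable distributions~\cite{Yam}, see also~\cite[Sec.~53]{Sato}. In
the same year Wolfe~\cite{Wolfe} proved that \emph{symmetric}
selfdecomposable laws on $\R^d$ are unimodal in the sense of
Kanter~\cite{Kan77}: they are mixtures of uniform distributions on symmetric
convex sets. This left open whether an asymmetric stable vector has a single
mode. Both proofs rely on structure which is then missing: the order of the
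real line in the first case, and a known position of the mode together with
closure under convolution in the second, see~\cite{DJ}. Convexity does not help
either. When the coordinates in~\eqref{eq:stable} are independent, the density
decays like $r^{-1-\alpha}$ parallel to the axes and like $r^{-2-2\alpha}$
along the diagonal, so its low level sets are far from convex. We know of no
published result which covers arbitrary asymmetric spectral measures for any
$\alpha<2$.

In this paper we prove that \emph{every non-degenerate law~\eqref{eq:stable}
with $\alpha\le1/2$ is unimodal}. Its density $p$ has exactly one critical
point in $\{p>0\}$, the Hessian there is negative definite, and the sets
$\{p\ge c\}$ with $0<c<\max p$ are topological discs. Nothing is assumed about
the symmetry or the regularity of $\sigma$. We do not settle the question for
larger $\alpha$, for spectral measures not contained in such a cone, or in
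higher dimensions.

The proof passes through means of Dirichlet processes. In
Section~\ref{sec:critical} we show that when the total mass equals $3$, the
vanishing of $\nabla p$ at a point forces a certain holomorphic function to map
the unit disc into itself, and that this determines the sign of the Hessian.
In Section~\ref{sec:rep} we represent $X$ as such a mean. The base measure is
the law of a product of two independent factors: a random vector whose positive
linear combinations are all Pareto distributed, and a scalar which does not
depend on $\sigma$. Unimodality is then deduced in Theorem~\ref{th:main}.

\section{Preliminaries}

Here we collect what is needed about stable vectors, Dirichlet means and
holomorphic functions. Powers and logarithms of complex numbers are principal.

\subsection{Stable vectors refresher}

Let $S$ be the positive stable random variable with
$\E e^{-\lambda S}=e^{-\lambda^\alpha}$ and put $G=\Psi^{1/\alpha}$. Then
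\eqref{eq:stable} says that
\begin{equation}\label{eq:proj}
  \xi\cdot X\deq G(\xi)\,S,\qquad \xi\in\R_+^2 .
\end{equation}
It also implies that, for independent copies $X'$ and $X''$ of $X$,
\begin{equation}\label{eq:stab}
  t^{1/\alpha}X'+(1-t)^{1/\alpha}X''\deq X,\qquad 0\le t\le1 .
\end{equation}
If $X$ is non-degenerate, there is $c>0$ such that
\begin{equation}\label{eq:decay}
  \re\Psi(\xi+i\theta)\ge\cos(\pi\alpha/2)
  \int|(\xi+i\theta)\cdot u|^\alpha\,\sigma(du)\ge c\,(|\xi|+|\theta|)^\alpha
\end{equation}
for $\xi\in\R^2_+$ and $\theta\in\R^2$. Hence $X$ has a smooth density $p$ which
tends to zero at infinity. It vanishes outside $C$, the interior of the convex
cone generated by the support of $\sigma$.

Throughout, $P$ is a Pareto random variable, $\P(P>t)=t^{-\alpha}$ for $t\ge1$,
and $\Gamma_\beta$ is a Gamma random variable with shape $\beta$ and rate $1$.
The factors in a product of random elements are always independent.

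\subsection{Dirichlet means refresher}

\begin{definition}
  Let $b>0$. A probability measure $F$ on $\R^d$ with
  $\int\log(1+|v|)\,F(dv)<\infty$ is a \emph{base of order $b$} of a random
  vector $X$ if
  \begin{equation}\label{eq:base}
    \E(w+i\theta\cdot X)^{-b}
    =\exp\Bigl\{-b\int\log(w+i\theta\cdot v)\,F(dv)\Bigr\},
    \qquad w>0,\ \theta\in\R^d .
  \end{equation}
\end{definition}

By the identity of Cifarelli and Regazzini~\cite{CR}, this means that $X$ is
distributed as the barycentre of a Dirichlet random probability measure with
parameter $bF$. We shall only use~\eqref{eq:base} itself. It extends
analytically to $\re w>0$, so a translate of $X$ has the corresponding translate
of $F$ as a base.

\subsection{Two facts about holomorphic functions}

The first fact is a classical device from the theory of typically real
functions, cf.~\cite{Rob}. We write $H^2$ for the Hardy space of the unit disc.

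\begin{lemma}\label{lem:count}
  Let $\Theta\in H^2$ vanish to order at least $k$ at $0$, and let $T$ be a real
  trigonometric polynomial of degree $k$. If $T(t)\im\Theta(e^{it})$ is almost
  everywhere non-negative and not almost everywhere zero, then $\Theta(z)/z^k$
  has no zeros in the disc.
\end{lemma}

\begin{proof}
  Write $T(t)=e^{-ikt}Q(e^{it})$ with a polynomial $Q$. Then
  $Q(z)\Theta(z)/z^k$ belongs to $H^2$. Its imaginary part is the Poisson
  integral of $T\im\Theta$, hence strictly positive.
\end{proof}

The second fact is the representation of complete Bernstein functions, see
\cite[Th.~6.2]{SSV}. Let $h$ be holomorphic in $\C\setminus(-\infty,0]$ and real
on $(0,\infty)$, with $\im h\ge0$ in the upper half-plane, $h(0+)=0$ and
$h(+\infty)=\beta<\infty$. Then
\begin{equation}\label{eq:cbf}
  h(\zeta)=\int_{(0,\infty)}\frac{\zeta}{\zeta+x}\,\nu(dx)
\end{equation}
for a measure $\nu$ with total mass $\beta$.

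\section{Critical points of Dirichlet means}\label{sec:critical}

The order $3$ is special in the plane because the gradient of a density is an
angular average of the left-hand side of~\eqref{eq:base} with $b=3$ and $w=0+$.

\begin{theorem}\label{th:hess}
  Let $X$ be a random vector in $\R^2$ with
  $|\E e^{i\theta\cdot X}|=O(|\theta|^{-5})$ as $|\theta|\to\infty$, and let $p$
  be its density. Suppose that $X$ has a base $F$ of order $3$, and that the
  absolutely continuous part of $F$ has an almost everywhere positive density
  near a point $x$. If $\nabla p(x)=0$, then the Hessian of $p$ at $x$ is
  negative definite.
\end{theorem}

\begin{proof}
  We may take $x=0$. Write $\theta=\theta(t)=(\cos t,\sin t)$ and, for $k=3,4$,
  \[
    Z_k(w,t)=\E(w+i\theta\cdot X)^{-k}
    =\frac1{\Gamma(k)}\int_0^\infty r^{k-1}e^{-rw}\,\E e^{-ir\theta\cdot X}\,dr .
  \]
  These functions extend continuously to $w\ge0$. Put $f(t)=Z_3(0,t)$, so that
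  $f(t+\pi)=\overline{f(t)}$. Fourier inversion in polar coordinates gives, for a
  unit vector $\eta$,
  \begin{equation}\label{eq:inv}
    \nabla p(0)=-\frac{1}{2\pi^2}\int_0^{2\pi}\theta\,\im f\,dt,\qquad
    \partial_\eta^2p(0)=-\frac{3}{2\pi^2}\int_0^{2\pi}
    (\theta\cdot\eta)^2\re Z_4(0,t)\,dt .
  \end{equation}
  By assumption, $F(dv)\ge h(v)\,dv$ for an even function $h\ge0$ which is
  positive almost everywhere near $0$.

  \medskip\noindent\textit{The modulus and the phase of $f$.}
  By~\eqref{eq:base}, $|Z_3(w,t)|$ increases to the finite limit $|f(t)|$ as
  $w\downarrow0$. Thus $f$ has no zeros and $\log|\theta\cdot v|$ is
  $F$-integrable for every $t$. In particular, $\log|v|$ is $F$-integrable and
  $F$ does not charge any line through $0$. Let $a$ be the image of $3F$ under
  $v\mapsto\arg v$, a non-atomic measure of mass $3$. Then $f=|f|e^{i\vartheta}$,
  where, for a constant $c_0$,
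  \[
    \log|f(t)|=c_0-\int\log|2\cos(t-s)|\,a(ds),\qquad
    \vartheta(t)=-\frac\pi2\int\sgn\cos(t-s)\,a(ds).
  \]
  For $|z|<1$ define
  \[
    \Omega(z)=z^3\exp\Bigl\{c_0-\int\log(1+z^2e^{-2is})\,a(ds)\Bigr\}.
  \]
  The function $\log|\Omega(z)/z^3|$ is the Poisson integral of the continuous
  function $\log|f|$. So $\Omega$ is bounded, and its radial limits are
  $|f(t)|e^{i\omega(t)}$ with
  \[
    \omega(t)=\int\bigl(t-\langle t-s\rangle\bigr)\,a(ds),
  \]
  where $\langle y\rangle\in(-\pi/2,\pi/2]$ is $y$ reduced modulo $\pi$.

  The functions $\vartheta$ and $\omega$ are continuous, with
  $\vartheta(t+\pi)=-\vartheta(t)$ and $\omega(t+\pi)=\omega(t)+3\pi$. For fixed
  $s$, both $t-\langle t-s\rangle$ and $-\frac\pi2\sgn\cos(t-s)$ are step
  functions of $t$. They jump at the zeros of $\cos(t-s)$, the first by $\pi$
  and the second by $\pm\pi$. Moreover, the part of $a$ which comes from $h$
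  contributes a strictly increasing function to $\omega$ and nothing to
  $\vartheta$. Therefore
  \begin{equation}\label{eq:lip}
    |\vartheta(t')-\vartheta(t)|<\omega(t')-\omega(t),\qquad t<t' .
  \end{equation}

  \medskip\noindent\textit{Counting sign changes.}
  Let $\Phi\in H^2$ satisfy $\Phi(0)=0$ and $\im\Phi(e^{it})=\im f(t)$. The even
  Fourier coefficients of $\im f$ vanish by symmetry, and those of order $\pm1$
  vanish because $\nabla p(0)=0$. So $\Phi$ vanishes to order at least $3$ at
  $0$. We claim that
  \begin{equation}\label{eq:key}
    \re f>0\ \text{ everywhere},\qquad
    |\re\Phi(e^{it})|\le\re f(t)\ \text{ almost everywhere.}
  \end{equation}

  For $c=|c|e^{i\chi}$ with $|c|\ge1$, the imaginary part of $\Phi-c\Omega$ on
  the circle is $|f|\,q$, where
  \[
    q=\sin\vartheta-|c|\sin(\omega+\chi),\qquad q(t+\pi)=-q(t).
  \]
  On the interval $J_j=\{t:|\omega(t)+\chi-j\pi|\le\pi/2\}$ the function
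  $(-1)^jq$ has the same sign as
  \[
    \arcsin\bigl((-1)^j|c|^{-1}\sin\vartheta\bigr)-(\omega+\chi-j\pi).
  \]
  The first term is a $1$-Lipschitz function of $\vartheta$, so this expression
  is strictly decreasing by~\eqref{eq:lip}. Hence $q$ has at most one zero in
  each $J_j$.

  Suppose that $|\vartheta|<\pi/2$ fails somewhere. By continuity and
  antiperiodicity, $\vartheta(t_0)=\pi/2$ for some $t_0$. Take $|c|=1$ and
  $\chi=\pi/2-\omega(t_0)$, and put $y=\omega-\omega(t_0)$. Then
  $q=\cos(\vartheta-\pi/2)-\cos y$. By~\eqref{eq:lip}, $q>0$ for $0<|y|\le\pi$,
  and hence $q<0$ for $0<|y-3\pi|\le\pi$. On $J_2=\{\pi\le y\le2\pi\}$ there is
  a single zero $t_1$. It follows that $q(t)\sin(t_1-t)\ge0$ for all $t$. By
  Lemma~\ref{lem:count}, $(\Phi-c\Omega)/z$ has no zeros, although it vanishes
  at $0$. This contradiction proves that $\re f>0$.

  Now let $|c|>1$. Then $q$ has opposite signs at the two ends of each $J_j$, so
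  it has exactly six zeros $t_1,\dots,t_6$ in a period and changes sign at each
  of them. Lemma~\ref{lem:count} with $T(t)=\pm\prod_j\sin((t-t_j)/2)$ shows
  that the holomorphic function $\Phi/\Omega$ omits the value $c$. Thus
  $|\Phi|\le|\Omega|$ in the disc, and $|\Phi(e^{it})|\le|f(t)|$ almost
  everywhere. As the imaginary parts agree, \eqref{eq:key} follows.

  \medskip\noindent\textit{The sign of the Hessian.}
  For $w>0$ and $v=\rho\,\theta(s)$, $\rho\ge0$, put
  $\Delta=w^2+\rho^2\cos^2(t-s)$ and
  \[
    I(w,v)=\int_0^{2\pi}(\theta\cdot\eta)^2\re\frac{f}{w+i\theta\cdot v}\,dt
    =\int_0^{2\pi}(\theta\cdot\eta)^2\,
    \frac{w\re f+\rho\cos(t-s)\im f}{\Delta}\,dt .
  \]
  With $R=\sqrt{w^2+\rho^2}$, the function
  \[
    k(z)=\frac{2\rho}{R}\,\frac{ze^{-is}}{(R-w)z^2e^{-2is}+R+w}
  \]
  is holomorphic in the closed disc, and on the circle
  \[
    \re k=\frac{\rho\cos(t-s)}{\Delta},\qquad
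    \im k=\frac{w\rho\sin(t-s)}{R\,\Delta}.
  \]
  Since $(\theta\cdot\eta)^2$ is a trigonometric polynomial of degree $2$, the
  product $(\theta\cdot\eta)^2\Phi k$ is the boundary value of an $H^2$ function
  which vanishes at $0$. Its integral is zero, so the term $\re k\,\im f$ in
  $I(w,v)$ may be replaced with $-\im k\,\re\Phi$. As $|\im k|\le w/\Delta$,
  \eqref{eq:key} yields $I(w,v)\ge0$.

  Differentiating~\eqref{eq:base} in $w$ gives
  $Z_4/Z_3=\int(w+i\theta\cdot v)^{-1}F(dv)$, and this ratio converges uniformly
  to $Z_4(0,\cdot)/f$ as $w\downarrow0$. Consequently,
  \begin{multline*}
    \int_0^{2\pi}(\theta\cdot\eta)^2\re Z_4(0,t)\,dt
    =\lim_{w\downarrow0}\int I(w,v)\,F(dv)\\
    \ge\liminf_{w\downarrow0}\int h(v)\int_0^{2\pi}
    (\theta\cdot\eta)^2\,\frac{w\re f}{\Delta}\,dt\,dv ,
  \end{multline*}
  where the term with $\im f$ has cancelled because $h$ is even. For $v\ne0$ the
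  inner integral tends to $2\pi/\rho$ times the value of
  $(\theta\cdot\eta)^2\re f$ at $t=s+\pi/2$, which is positive unless $v$ is
  parallel to $\eta$. By Fatou's lemma and~\eqref{eq:inv},
  $\partial_\eta^2p(0)<0$.
\end{proof}

\section{Dirichlet representation for positive stable laws}\label{sec:rep}

From now on $0<\alpha\le1/2$ and $X$ is a non-degenerate vector
satisfying~\eqref{eq:stable}. In view of~\eqref{eq:proj}, the image of a base of
$X$ under $v\mapsto\xi\cdot v$ must be a base of $G(\xi)S$. The difficulty is to
show that these prescribed images come from a \emph{positive} measure on the
plane. We do this first with $P$ in place of the base of $S$, and then show that
the base of $S$ is a scale mixture of Pareto laws.

\subsection{A random vector with Pareto projections}

The next proof uses the curve on which a Laplace exponent is real. Such curves
underlie the integral representations of stable densities, see~\cite{Zol}, and
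were studied in a general setting by Kwa\'snicki~\cite{Kwa}.

\begin{proposition}\label{prop:pareto}
  There is a random vector $U$ in $C$ such that
  \[
    \xi\cdot U\deq G(\xi)\,P,\qquad \xi\in(0,\infty)^2 .
  \]
  It has a density $\kappa$ such that, for almost every unit vector $x\in C$,
  $\kappa(rx)>0$ for all sufficiently large $r$.
\end{proposition}

\begin{proof}
  Fix a unit vector $x\in C$ which is not an atom of $\sigma$. Put
  $x^\perp=(-x_2,x_1)$ and $\xi_0=(1,1)/(x_1+x_2)$, so that $\xi_0\cdot x=1$. Let
  \[
    y(u)=x^\perp\cdot u,\qquad \ell(u)=\xi_0\cdot u+z\,y(u),\qquad
    \psi(z)=\int\ell^\alpha\,d\sigma,\qquad \im z>0 .
  \]
  Here $y\ne0$ $\sigma$-almost everywhere, and $y$ takes both signs on sets of
  positive measure. We have $\re\psi>0$, and $\psi$ extends continuously to the
  real axis. As $z\to\infty$ in the closed upper half-plane,
  \begin{equation}\label{eq:psiinf}
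    \psi(z)\sim(c_++c_-e^{-i\pi\alpha})\,z^\alpha,\qquad
    c_\pm=\int_{\pm y>0}|y|^\alpha\,d\sigma>0 .
  \end{equation}
  For each $z$ introduce the finite positive measure
  $d\mu=-y^{-1}\im(\ell^{\alpha-1})\,d\sigma$. Then
  $W=\psi'/\alpha=\int y\,\ell^{\alpha-1}d\sigma$ satisfies
  $\im W=-\int y^2d\mu<0$.

  \medskip\noindent\textit{The curve on which $\psi$ is real.}
  Along a horizontal line $\im z=Y>0$ the function $\im\psi$ strictly decreases,
  and by~\eqref{eq:psiinf} it goes from $+\infty$ to $-\infty$. So it has a
  unique zero $z(Y)$, which depends smoothly on $Y$. Put $H(Y)=\psi(z(Y))>0$.
  Since $dz=dH/\psi'$ along this curve,
  \begin{equation}\label{eq:dY}
    \alpha\,\frac{dY}{dH}=\im\frac1W>0 .
  \end{equation}
  Thus $H$ increases, and $H(\infty)=\infty$ by~\eqref{eq:psiinf}.

  As $Y\downarrow0$, $H$ stays bounded and hence so does $z(Y)$. Let
  $z_*\in\R$ be a limit point. At $z_*$ all the terms with $\ell<0$ contribute
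  to $\im\psi$ with the same sign, and $\im\psi(z_*)=0$. So $\ell\ge0$
  $\sigma$-almost everywhere there, and $\psi$ is real and positive on the
  segment between $0$ and $z_*$. In particular $H(0+)>0$. By Cauchy's theorem,
  for every real $m$,
  \begin{equation}\label{eq:cauchy}
    \im\int_0^{z(Y)}\psi(z)^m\,dz=\int_0^YH(s)^m\,ds .
  \end{equation}

  \medskip\noindent\textit{An inequality on the curve.}
  Let $z=z(Y)$ and put
  \[
    A=(1+\alpha)\int_0^YH(s)\,ds=\int\frac{\im(\ell^{1+\alpha})}{y}\,d\sigma,
    \qquad \Lambda=\int|\ell|^2\,d\mu ,
  \]
  where we used~\eqref{eq:cauchy} with $m=1$. Note that $\im\ell=Yy$ and
  \begin{align*}
    \im(\ell^\alpha)&=\ell^{\alpha-1}\im\ell+\bar\ell\,\im(\ell^{\alpha-1}),\\
    \im(\ell^{1+\alpha})-|\ell|^2\im(\ell^{\alpha-1})&=2\re(\ell^\alpha)\im\ell .
  \end{align*}
  Integrate the first identity with respect to $\sigma$, and the second one
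  after division by $y$. As $\psi(z)=H$ is real, we get
  \[
    YW=\int y\,\bar\ell\,d\mu,\qquad A+\Lambda=2YH .
  \]
  The function $\ell$ is not a multiple of $y$, because $\xi_0\cdot u>0$ while
  $y$ changes sign. The Cauchy--Schwarz inequality therefore gives
  $Y^2|W|^2<-\Lambda\im W$, that is, $\im(1/W)>Y^2/\Lambda$. Also
  $A\Lambda\le(A+\Lambda)^2/4=Y^2H^2$. Hence $H^2\im(1/W)>A$.

  Regard $Y$ as a function of $r=H^{1/\alpha}\in(r_0,\infty)$, where
  $r_0=H(0+)^{1/\alpha}$. By~\eqref{eq:dY}, the last inequality says that
  \begin{equation}\label{eq:kappa}
    \kappa(rx):=\frac{\alpha}{\pi r}\Bigl(Y'(r)
    -\frac{1+\alpha}{r^{1+\alpha}}\int_{r_0}^rs^\alpha\,Y'(s)\,ds\Bigr)>0,
    \qquad r>r_0 .
  \end{equation}
  Set $\kappa=0$ at all the remaining points of the plane. The curve depends
  continuously on $x$, so $\kappa$ is measurable.

  \medskip\noindent\textit{The projections of $\kappa$.}
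  Let $b>2$. The measure
  $\Gamma(b/\alpha)^{-1}\int_0^\infty\P(s^{1/\alpha}X\in\cdot\,)\,s^{b/\alpha-1}ds$
  is carried by $C$ and has Laplace transform $\Psi^{-b/\alpha}$.
  By~\eqref{eq:decay}, it has a continuous density $K_b$, homogeneous of degree
  $b-2$, which is given by Laplace inversion. Since $\det(\xi_0,x^\perp)=1$,
  \[
    K_b(x)=\frac1{4\pi^2}\int_\R e^{1+is}J(1+is)\,ds,\qquad
    J(\lambda)=\int_\R\Psi(\lambda\xi_0+itx^\perp)^{-b/\alpha}\,dt .
  \]
  The function $J$ is holomorphic for $\re\lambda>0$. It equals
  $\lambda^{1-b}J(1)$ for $\lambda>0$, and hence throughout. So
  \[
    K_b(x)=\frac{J(1)}{2\pi\Gamma(b-1)}
    =\frac1{\pi\Gamma(b-1)}\im\int_0^{i\infty}\psi(z)^{-b/\alpha}\,dz
    =\frac1{\pi\Gamma(b-1)}\int_{r_0}^\infty r^{-b}\,Y'(r)\,dr
  \]
  by~\eqref{eq:psiinf} and~\eqref{eq:cauchy}. On the other hand,
  \eqref{eq:kappa} and Fubini's theorem give
  \[
    \int_0^\infty r^{1-b}\kappa(rx)\,dr
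    =\frac\alpha\pi\Bigl(1-\frac{1+\alpha}{\alpha+b}\Bigr)
    \int_{r_0}^\infty r^{-b}\,Y'(r)\,dr
    =\frac{\alpha}{\alpha+b}\,\Gamma(b)K_b(x).
  \]
  Multiply by $(\xi\cdot x)^{-b}$ and integrate over the unit vectors $x$:
  \[
    \int(\xi\cdot v)^{-b}\kappa(v)\,dv
    =\frac\alpha{\alpha+b}\int e^{-\xi\cdot v}K_b(v)\,dv
    =\E\bigl(G(\xi)P\bigr)^{-b},\qquad b>2 .
  \]
  By uniqueness of the Mellin transform, the image of $\kappa(v)\,dv$ under
  $v\mapsto\xi\cdot v$ is the law of $G(\xi)P$. In particular, $\kappa$ is a
  probability density.
\end{proof}

\begin{example}
  Let $\Psi(\xi)=\sqrt{\xi_1}+\sqrt{\xi_2}$ and let $N$ be a standard Gaussian
  vector in $\R^3$. Then $X\deq\frac12(N_1^{-2},N_2^{-2})$. The direction
  $N/|N|$ is independent of $|N|$ and has uniformly distributed coordinates, so
  one can take $U=|N|^2(N_1^{-2},N_2^{-2})$. On the diagonal both this
  description and~\eqref{eq:kappa} give
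  $\kappa(r,r)=(2\pi)^{-1}r^{-5/2}(r-2)^{-1/2}$ for $r>2$.
\end{example}

\subsection{The base of a positive stable random variable}

That $S$ has a base of every order follows from Bondesson's theorem on products
of generalised gamma convolutions~\cite{Bon}. We need to know the shape of this
base, and give an independent construction. It rests on a class of functions
which is closed under integration. The closure is proved by looking at a first
point of contact, in the manner of Jack's lemma~\cite{Jack}, see
also~\cite{MM}.

For $0<\gamma\le\alpha$ let $\Sigma_\gamma=\{\tau\ne0:|\arg\tau|<\pi\gamma\}$.
Write $D=\tau\,d/d\tau$ and associate with a function $g$ the functions
\[
  n_g=-D\log g,\qquad V_g=n_g-Dn_g=\tau^2(\log g)'' .
\]

\begin{definition}
  A function $g$, holomorphic in $\Sigma_\alpha$ and positive on $(0,\infty)$,
  is \emph{admissible of order} $\beta>0$ if the following hold, the limits
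  being taken in every $\Sigma_\gamma$ with $\gamma<\alpha$.
  \begin{itemize}\itemsep0pt
  \item[(A1)] $g$ has no zeros and $\im V_g\ge0$ for $0<\arg\tau<\pi\alpha$.
  \item[(A2)] $g$ and $g'$ have finite limits as $\tau\to0$, and $g(0)>0$.
  \item[(A3)] $g(\tau)=c_1\tau^{-\beta}\bigl(1-c_2\tau^{-1/\alpha}
    +o(|\tau|^{-1/\alpha})\bigr)$ as $\tau\to\infty$, with $c_1,c_2>0$.
  \end{itemize}
\end{definition}

By Cauchy's estimates such expansions may be differentiated. So (A2) and (A3)
imply $V_g(0+)=0$ and $V_g(\infty)=n_g(\infty)=\beta$, and then
$n_g(\tau)=\tau\int_\tau^\infty V_g(s)s^{-2}ds$ for $\tau>0$. Suppose that in
addition (A1) holds with some $\gamma\le\alpha$ in place of $\alpha$. Applying
\eqref{eq:cbf} in the variable $\zeta=\tau^{1/\gamma}$, we find a measure $\nu$
of mass $\beta$ on $(0,\infty)$ such that, in $\Sigma_\gamma$,
\begin{equation}\label{eq:rep}
  V_g=\int\frac{\zeta}{\zeta+x}\,\nu(dx),\qquad
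  n_g=\int N(x/\zeta)\,\nu(dx),\qquad
  N(y)=\gamma\int_1^\infty\frac{t^{-\gamma}}{t+y}\,dt .
\end{equation}

\begin{lemma}\label{lem:contact}
  Let $V=V_g$ and $n=n_g$ be given by~\eqref{eq:rep}. Suppose that they extend
  holomorphically to a point $\tau_0$ with $\arg\tau_0=\pi\gamma$, and that
  $V(\tau_0)$ is real. Then at $\tau_0$ the value of $DV$ is real,
  $\re n>0$, $\im n\ge0$, and
  \begin{equation}\label{eq:contact}
    2V-DV\ge2V^2\re(1/n).
  \end{equation}
\end{lemma}

\begin{proof}
  After rescaling we may assume that $|\tau_0|=1$. Let $\zeta=e^{i\phi}$ with
  $\phi\uparrow\pi$. The ratio $\im V/\sin\phi=\int x|\zeta+x|^{-2}\nu(dx)$
  stays bounded, so $\int(1-x)^{-2}\nu(dx)<\infty$. Since $|\zeta+x|\ge|1-x|$,
  dominated convergence shows that at $\tau_0$ we have $V=A-B$, where
  \[
    A=\int_{x<1}\frac{\nu(dx)}{1-x},\qquad B=\int_{x>1}\frac{\nu(dx)}{x-1},
  \]
  and that
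  \begin{equation}\label{eq:d}
    \delta:=2V-DV=\int\frac{2+(1/\gamma-2)x}{(1-x)^2}\,\nu(dx).
  \end{equation}

  For $x<1$ we have $|N(x/\zeta)|\le1/(1-x)$, and the limit of $N(x/\zeta)$ is
  real and at least $1$. For $x>1$ use
  $N(y)=\pi\gamma y^{-\gamma}/\sin(\pi\gamma)-\gamma\int_0^1t^{-\gamma}(t+y)^{-1}dt$.
  The last term is at most $1/(x-1)$ in modulus, and the limit of $N(x/\zeta)$ is
  \[
    \pi\gamma\,x^{-\gamma}\bigl(\cot(\pi\gamma)+i\bigr)
    +\gamma\int_0^1\frac{t^{-\gamma}}{x-t}\,dt .
  \]
  As $\cot(\pi\gamma)\ge0$, it follows that at $\tau_0$ we have $\re n>0$ and
  \begin{equation}\label{eq:n}
    I:=\im n=\pi\gamma\int_{x>1}x^{-\gamma}\,\nu(dx),\qquad
    \nu((0,1))\le\re n\le I\cot(\pi\gamma)+A+B .
  \end{equation}

  If $V\ge0$, the Cauchy--Schwarz inequality, \eqref{eq:d} and~\eqref{eq:n} give
  \[
    2V^2\le2A^2\le\nu((0,1))\,\delta\le\delta\re n .
  \]
  This proves~\eqref{eq:contact}, since $\re(1/n)\le1/\re n$.

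  Let $V<0$, so that $|V|\le B$. Put $\epsilon=1-2\gamma$ and $u=1/(x-1)$. Let
  $\bar u$ be the mean of $u$ under the probability measure $u\,\nu(dx)/B$ on
  $\{x>1\}$, and let $s=\sqrt{\bar u(1+\bar u)}$. On $\{x>1\}$ the integrand
  in~\eqref{eq:d} is $u(u+\epsilon)/\gamma$. Moreover
  $x^{-\gamma}\ge x^{-1/2}=u\,(u(1+u))^{-1/2}$, and $(u(1+u))^{-1/2}$ is convex
  in $u$. By Jensen's inequality,
  \[
    \delta\ge\frac B\gamma(\bar u+\epsilon),\qquad I\ge\frac{\pi\gamma B}{s}.
  \]
  Since $\re(1/n)\le1/(2I)$, we get $2V^2\re(1/n)\le Bs/(\pi\gamma)$. This is at
  most $\delta$ when $\epsilon\ge1/2$, because $s\le\bar u+1/2$, and when
  $\bar u\ge1/8$, because then $s\le3\bar u$.

  In the remaining case $\gamma>1/4$, $s\le3/8$, $s^2\le9\bar u/8$ and
  $\cot(\pi\gamma)=\tan(\pi\epsilon/2)\le2\epsilon$. Also
  $V^2(A+B)=(B-A)(B^2-A^2)\le B^3$. Using $\re(1/n)\le I^{-2}\re n$
  and~\eqref{eq:n},
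  \begin{multline*}
    2V^2\re\frac1n\le\frac{2B^2\cot(\pi\gamma)}{I}+\frac{2B^3}{I^2}
    \le\frac B\gamma\Bigl(\frac{2s\cot(\pi\gamma)}{\pi}
    +\frac{2s^2}{\pi^2\gamma}\Bigr)\\
    \le\frac B\gamma\Bigl(\frac{3\epsilon}{2\pi}+\frac{9\bar u}{\pi^2}\Bigr)
    \le\delta .
  \end{multline*}
  So \eqref{eq:contact} holds in all cases.
\end{proof}

\begin{lemma}\label{lem:closure}
  If $g_+$ is admissible of order $\beta+1$, where $\beta>0$, then
  $g(\tau)=\int_\tau^\infty g_+(s)\,ds$ is admissible of order $\beta$.
\end{lemma}

\begin{proof}
  Conditions (A2) and (A3) follow by integration, so only (A1) needs a proof.
  Write $n,V$ for the meromorphic functions $n_g,V_g$, and $n_+,V_+$ for those of
  $g_+$. From $g_+=ng/\tau$ and $Dn=n-V$ we obtain $n_+=n+V/n$, and then
  \begin{equation}\label{eq:rec}
    V_+=V+\frac{2V-DV}{n}-\frac{V^2}{n^2}.
  \end{equation}
  By~\eqref{eq:rep} with $\gamma=\alpha$, both $V_+$ and $DV_+$ are strictly
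  positive on $(0,\infty)$, and $\im V_+>0$ for $0<\arg\tau<\pi\alpha$.

  \medskip\noindent\textit{The ends of the sector.}
  As $\log g_+$ is strictly convex, it lies above its tangent at any $\tau\ge0$.
  Integrating this bound gives $g\,|g_+'|>g_+^2$, that is, $(\log g)''>0$ on
  $[0,\infty)$. Hence $V>0$ on $(0,\infty)$, and $DV\sim c\tau^2$ as $\tau\to0$,
  with $c>0$. By (A3), $DV\sim c'\tau^{-1/\alpha}$ as $\tau\to\infty$, with
  $c'>0$. Now
  \begin{equation}\label{eq:arc}
    \im V(re^{i\phi})=\int_0^\phi\re DV(re^{it})\,dt .
  \end{equation}
  This equals $\frac c2r^2(\sin2\phi+o(\phi))$ as $r\to0$ and
  $\alpha c'r^{-1/\alpha}(\sin(\phi/\alpha)+o(\phi))$ as $r\to\infty$. Recall
  that $\alpha\le1/2$. For each $\gamma<\alpha$ we therefore have $g\ne0$ and
  $\im V>0$ in $\{0<\arg\tau\le\pi\gamma\}$ whenever $|\tau|$ is sufficiently
  small or sufficiently large.

  \medskip\noindent\textit{The real axis.}
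  At a zero of $DV$ in $(0,\infty)$, differentiating~\eqref{eq:rec} gives
  \[
    0<DV_+=-\frac{D^2V}{n}-\frac{2V(n-V)^2}{n^3},
  \]
  so $D^2V<0$ there. This cannot happen at the largest zero, as $DV>0$ near
  infinity. Thus $DV>0$ on $(0,\infty)$.

  \medskip\noindent\textit{The first contact.}
  By the two previous steps and~\eqref{eq:arc}, there is a largest
  $\gamma\in(0,\alpha]$ such that $g\ne0$ and $\im V\ge0$ for
  $0<\arg\tau<\pi\gamma$. Suppose that $\gamma<\alpha$. The function $g$ has no
  zero on the ray $\arg\tau=\pi\gamma$. Indeed, $V$ would have a double pole
  there, and $\im V$ would take both signs on each side of the ray.

  If $\im V$ were strictly positive on the whole ray, then by compactness and
  the first step $\gamma$ could be increased. So $V(\tau_0)$ is real at some
  point $\tau_0$ of the ray. Lemma~\ref{lem:contact} and~\eqref{eq:rec} show that
  at this point
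  \[
    \im V_+=\Bigl(2V-DV-2V^2\re\frac1n\Bigr)\im\frac1n\le0,
  \]
  a contradiction. Hence $\gamma=\alpha$.
\end{proof}

\begin{proposition}\label{prop:scalar}
  For every $b>0$ there is a random variable $L$ in $(0,\infty)$, taking
  arbitrarily small values with positive probability, such that
  $\E\log(1+L)<\infty$ and
  \begin{equation}\label{eq:scalar}
    \E(w+S)^{-b}=\exp\{-b\E\log(w+LP)\},\qquad w>0 .
  \end{equation}
\end{proposition}

\begin{proof}
  Put $\beta=b/\alpha$ and $w=\tau^{-1/\alpha}$. Suppose that
  $g(\tau)=\tau^{-\beta}M(w)$ is admissible of order $\beta$. For
  $\gamma=\alpha$ we have $N(y)=\E[P/(P+y)]$, so \eqref{eq:rep} becomes
  $-M'(w)/M(w)=b\E(w+LP)^{-1}$, where $1/L$ has law $\nu/\beta$. Equivalently,
  \begin{equation}\label{eq:ratio}
    \frac{M(w)}{M(w')}=\exp\Bigl\{-b\E\log\frac{w+LP}{w'+LP}\Bigr\},
    \qquad w,w'>0 .
  \end{equation}

  For $j\ge1$ let
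  \[
    m_j(w)=\exp\bigl\{-\alpha(\beta+j)\E\log(1+wx_j/P)\bigr\},\qquad
    x_j=\frac{j^{1/\alpha}}{\alpha(\beta+j)\E P^{-1}} .
  \]
  The function $g_j(\tau)=\tau^{-\beta-j}m_j(\tau^{-1/\alpha})$
  satisfies~\eqref{eq:rep} with $\gamma=\alpha$ and with $\nu$ a point mass of
  size $\beta+j$ at $x_j$. This gives (A1), and also (A2), because
  $(\log g_j)''$ is bounded near $0$ in smaller sectors. Condition (A3) is clear.
  So $g_j$ is admissible of order $\beta+j$.

  By Lemma~\ref{lem:closure} applied $j$ times,
  $\int_\tau^\infty(s-\tau)^{j-1}g_j(s)\,ds$ is admissible of order $\beta$. Up
  to a constant factor it equals $\tau^{-\beta}M_j(w)$, where
  $M_j(w)=\E m_j(wB_j^{1/\alpha})$ and $B_j$ has the Beta$(\beta,j)$
  distribution. Thus each $M_j$ satisfies~\eqref{eq:ratio} with some $L_j$. As
  $j\to\infty$, $jB_j$ converges in law to $\Gamma_\beta$, and
  $m_j(j^{-1/\alpha}y)\to e^{-y}$ uniformly in $y\ge0$. Therefore
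  \[
    M_j(w)\to M(w):=\E\exp\{-w\Gamma_\beta^{1/\alpha}\}
    =\frac{\alpha}{\Gamma(\beta)}\int_0^\infty r^{b-1}e^{-wr-r^\alpha}dr
    =\frac{\alpha\Gamma(b)}{\Gamma(\beta)}\E(w+S)^{-b}.
  \]

  Along a subsequence $L_j$ converges in law to some $L$ in $[0,\infty]$. The
  logarithm in~\eqref{eq:ratio} is bounded and continuous in $L\in[0,\infty]$,
  so \eqref{eq:ratio} holds for the limits $M$ and $L$. Divide it by $(w')^b$ and
  let $w'\to\infty$. Monotone convergence yields~\eqref{eq:scalar}, and in
  particular $\E\log(1+L)<\infty$. Letting $w\downarrow0$ and using $M(0)=1$, we
  see that $L>0$ almost surely.

  Finally, if $L$ were bounded away from $0$, then $M$ would be holomorphic at
  $0$. But its Taylor coefficients $(-1)^k\Gamma(\beta+k/\alpha)/(k!\,\Gamma(\beta))$
  grow faster than any exponential.
\end{proof}

\begin{remark}\label{rem:sharp}
  Proposition~\ref{prop:scalar} is false for $1/2<\alpha<1$. The function
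  $g(\tau)=\tau^{-\beta}M(\tau^{-1/\alpha})$ is a multiple of
  $\E\exp\{-\tau\Gamma_b^\alpha\}$, so $V_g\sim c\tau^2$ at $0$ with $c>0$. Hence
  $\im V_g$ takes negative values for $\pi/2<\arg\tau<\pi\alpha$, which is
  incompatible with~\eqref{eq:rep}. The same threshold $1/2$ governs the
  multiplicative strong unimodality~\cite{Simon} and the hyperbolic complete
  monotonicity~\cite{BS} of $S$.
\end{remark}

\subsection{Unimodality}

The two propositions combine into the announced representation.

\begin{theorem}\label{th:base}
  A non-degenerate positive bivariate $\alpha$-stable vector with
  $\alpha\le1/2$ has a base of every order $b>0$. This base has a density which
  is positive almost everywhere in $C$.
\end{theorem}

\begin{proof}
  Let $F$ be the law of $LU$, with $U$ and $L$ as in
  Propositions~\ref{prop:pareto} and~\ref{prop:scalar}. It has a finite
  logarithmic moment. For $\xi\in(0,\infty)^2$, \eqref{eq:proj}
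  and~\eqref{eq:scalar} give
  \[
    \E(w+\xi\cdot X)^{-b}=\exp\{-b\E\log(w+G(\xi)LP)\}
    =\exp\Bigl\{-b\int\log(w+\xi\cdot v)\,F(dv)\Bigr\}.
  \]
  The first and the last expressions are holomorphic for
  $\re\xi_1,\re\xi_2>0$ and continuous up to the boundary, which
  proves~\eqref{eq:base}. The density of $F$ at $v$ is
  $\E[L^{-2}\kappa(v/L)]$. It is positive for almost every $v\in C$ because $L$
  takes arbitrarily small values.
\end{proof}

\begin{theorem}\label{th:main}
  Let $p$ be the density of a non-degenerate positive bivariate $\alpha$-stable
  vector with $0<\alpha\le1/2$ and an arbitrary spectral measure. Then $p$ has
  exactly one critical point in $\{p>0\}$. It is the global maximum, and the
  Hessian there is negative definite. For $0<c<\max p$ the set $\{p\ge c\}$ is
  diffeomorphic to a closed disc.
\end{theorem}

\begin{proof}
  The set $\{p>0\}$ is contained in $C$. By~\eqref{eq:decay},
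  Theorem~\ref{th:base} with $b=3$ and Theorem~\ref{th:hess}, every critical
  point in this set is a non-degenerate local maximum.

  The set $\{p>0\}$ is connected. Indeed, if $p(x)>0$ and $p(y)>0$, then
  \eqref{eq:stab} and the continuity of $p$ show that $p$ is positive along the
  path $t^{1/\alpha}x+(1-t)^{1/\alpha}y$, $0\le t\le1$.

  A trajectory of $\dot x=\nabla p(x)$ which starts in $\{p>0\}$ stays in a
  compact set $\{p\ge c\}$ with $c>0$, so it accumulates at a critical point.
  That point attracts a neighbourhood of itself, hence the trajectory converges
  to it. The basins of attraction of the critical points are thus disjoint open
  sets which cover $\{p>0\}$, and there can be only one of them. The last
  statement follows from the Morse lemma and the absence of other positive
  critical values, see \cite[Lemma~2.2 and Th.~3.1]{Milnor}.
\end{proof}

\section{Discussion}

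We have shown that positive bivariate stable laws with $\alpha\le1/2$ are
Dirichlet means of every order and, as a consequence, that they have a single
mode whatever their spectral measure. The general problem is not settled here.
Theorem~\ref{th:hess} uses neither stability nor positivity, so the remaining
planar cases would follow from the existence of a base of order $3$ with a
positive density. For $\alpha>1/2$, Remark~\ref{rem:sharp} shows that the Pareto
law would have to be replaced with another building block. For spectral
measures which surround the origin, the curve used in
Proposition~\ref{prop:pareto} is not available. In $\R^d$ the natural order is
$d+1$, but our proof of Theorem~\ref{th:hess} depends on the directions forming
a circle, and we do not know whether its analogue holds for $d\ge3$.

\begin{thebibliography}{99}\itemsep0pt

\bibitem{Bon} L.~Bondesson, A class of probability distributions that is closed
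  with respect to addition as well as multiplication of independent random
  variables, \emph{J. Theoret. Probab.} \textbf{28} (2015), 1063--1081.

\bibitem{BS} P.~Bosch and T.~Simon, A proof of Bondesson's conjecture on stable
  densities, \emph{Ark. Mat.} \textbf{54} (2016), 31--38.

\bibitem{CR} D.~M. Cifarelli and E.~Regazzini, Distribution functions of means
  of a Dirichlet process, \emph{Ann. Statist.} \textbf{18} (1990), 429--442.

\bibitem{DJ} S.~Dharmadhikari and K.~Joag-Dev, \emph{Unimodality, Convexity, and
  Applications}, Academic Press, 1988.

\bibitem{Jack} I.~S. Jack, Functions starlike and convex of order $\alpha$,
  \emph{J. London Math. Soc. (2)} \textbf{3} (1971), 469--474.

\bibitem{Kan77} M.~Kanter, Unimodality and dominance for symmetric random
  vectors, \emph{Trans. Amer. Math. Soc.} \textbf{229} (1977), 65--85.

\bibitem{Kwa} M.~Kwa\'snicki, Fluctuation theory for L\'evy processes with
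  completely monotone jumps, \emph{Electron. J. Probab.} \textbf{24} (2019).

\bibitem{MM} S.~S. Miller and P.~T. Mocanu, \emph{Differential Subordinations:
  Theory and Applications}, Marcel Dekker, 2000.

\bibitem{Milnor} J.~Milnor, \emph{Morse Theory}, Princeton University Press,
  1963.

\bibitem{Rob} M.~S. Robertson, A representation of all analytic functions in
  terms of functions with positive real part, \emph{Ann. of Math.} \textbf{38}
  (1937), 770--783.

\bibitem{Sato} K.~Sato, \emph{L\'evy Processes and Infinitely Divisible
  Distributions}, Cambridge University Press, 1999.

\bibitem{SSV} R.~L. Schilling, R.~Song and Z.~Vondra\v{c}ek, \emph{Bernstein
  Functions: Theory and Applications}, 2nd ed., De Gruyter, 2012.

\bibitem{Simon} T.~Simon, Multiplicative strong unimodality for positive stable
  laws, \emph{Proc. Amer. Math. Soc.} \textbf{139} (2011), 2587--2595.

\bibitem{Wolfe} S.~J. Wolfe, On the unimodality of multivariate symmetric
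  distribution functions of class $L$, \emph{J. Multivariate Anal.} \textbf{8}
  (1978), 141--145.

\bibitem{Yam} M.~Yamazato, Unimodality of infinitely divisible distribution
  functions of class $L$, \emph{Ann. Probab.} \textbf{6} (1978), 523--531.

\bibitem{Zol} V.~M. Zolotarev, \emph{One-dimensional Stable Distributions},
  American Mathematical Society, 1986.

\end{thebibliography}
\end{document}
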